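\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\I{\mathbf{1}}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\R{\mathbb{R}}
\def\C{\mathscr{C}}

\begin{document}

\begin{center}
{\Large\bf Yaglom's theorem for continuous-state\\[4pt] branching processes with competition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent\textit{Abstract:} We extend Yaglom's theorem to continuous-state branching processes with competition in which the per capita competition rate is non-decreasing. The branching mechanism is subject only to Grey's condition and non-explosion, and the competition may be arbitrarily weak. The process conditioned never to die out always exists. The law at time $t$ given survival converges in total variation to the minimal quasi-stationary distribution if the extinction time has an exponential moment, and escapes to infinity otherwise. This includes models without a spectral gap. In the opposite direction, for every non-increasing, non-constant per capita rate there is a branching mechanism for which quasi-stationary distributions exist but the Yaglom limit does not. The key step is to show that conditioning on survival preserves stochastic monotonicity in spite of the jumps. This also gives a quenched Yaglom theorem in ergodic environments.

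\medskip
\noindent\textit{Key words:} continuous-state branching process; competition; Yaglom limit; $Q$-process; stochastic monotonicity; Allee effect.

\smallskip
\noindent\textit{MSC {\rm(2020)} Subject Classification:} 60J80, 60J25, 60E15, 60K37
\end{quote}

\section{Introduction}
\subsection{Background and main results}

This paper is concerned with the size of a branching population with competition, given that it has survived for a long time. Let $(Y_t)_{t\ge0}$ be a Markov process on $[0,\infty)$ absorbed at $0$. Put $\tau_a=\inf\{t\ge0:Y_t\le a\}$ and $\tau=\tau_0$. For an initial law $\nu$ on $(0,\infty)$ write
\[
\pi^\nu_t=\P_\nu(Y_t\in\cdot\,|\,\tau>t),\qquad \pi^x_t=\pi_t^{\delta_x},\qquad q_t(x)=\P_x(\tau>t).
\]
The law $\nu$ is a \textit{quasi-stationary distribution} (QSD) if $\pi^\nu_t=\nu$ for all $t$. In that case $\P_\nu(\tau>t)=\e^{-\lambda t}$ for some $\lambda$, called the rate of $\nu$. The \textit{Yaglom limit} exists if $\pi^x_t$ converges as $t\to\infty$ to a law on $(0,\infty)$ that does not depend on $x$. There may be many QSDs, and the Yaglom limit identifies the one that is actually observed.

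For branching processes the answer is classical. Yaglom \cite{Yag} proved that the limit exists for subcritical Galton--Watson processes with finite variance. The variance assumption was removed by Joffe \cite{Jof} and by Heathcote, Seneta and Vere-Jones \cite{HSV}. A continuous-state branching process (CB-process) is determined by a branching mechanism
\[
\Psi(\lambda)=b\lambda+c\lambda^2+\int_0^\infty\big(\e^{-\lambda z}-1+\lambda z\I_{\{z\le1\}}\big)\mu(\d z),
\]
where $b\in\R$, $c\ge0$ and $\int(1\wedge z^2)\mu(\d z)<\infty$. Every subcritical CB-process that reaches $0$ has a Yaglom limit, and this limit is the smallest of its infinitely many QSDs; see Li \cite{Li00} and Lambert \cite{Lam07}. All these proofs use the branching property.

Competition destroys that property. The \textit{CB-process with competition} (CBC-process) of Berestycki, Fittipaldi and Fontbona \cite{BFF}, which extends Lambert's logistic model \cite{Lam05}, solves
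\begin{equation}\label{sde}
\begin{split}
Y_t={}&Y_0-\int_0^t[bY_s+g(Y_s)]\d s+\sqrt{2c}\int_0^t\!\int_0^{Y_{s-}}W(\d s,\d u)\\
&+\int_0^t\!\int_0^1\!\int_0^{Y_{s-}}z\tilde M(\d s,\d z,\d u)+\int_0^t\!\int_1^\infty\!\int_0^{Y_{s-}}zM(\d s,\d z,\d u).
\end{split}
\end{equation}
Here $W$ is a white noise, $M$ is an independent Poisson measure with intensity $\d s\,\mu(\d z)\d u$, and $\tilde M$ is its compensated version. The function $g$ is continuous and non-decreasing, with $g(0)=0$. Pathwise uniqueness and the comparison principle hold for \eqref{sde}; see \cite{DL,LWZ}. As in \cite{LWZ}, the solution is assumed throughout not to explode. Its generator is
\[
Lf(x)=-[bx+g(x)]f'(x)+cxf''(x)+x\int_0^\infty\big[f(x+z)-f(x)-zf'(x)\I_{\{z\le1\}}\big]\mu(\d z).
\]

The case $\mu=0$ was treated by Cattiaux et al.\ \cite{Cat} by self-adjoint spectral theory. For processes with jumps, Li, Wang and Zhou \cite{LWZ} used the criterion of \cite{GNW} to obtain a unique QSD and exponential convergence to it. They assume a power bound on the density of the large jumps and sufficiently fast growth of $g$. Li, Zheng and Zhou \cite{LZZ} obtained such a result for nonlinear branching processes with a superlinear restoring drift. For general processes without negative jumps, Noba and Yamato \cite{NY} characterized the existence of QSDs by positivity of the decay parameter. Convergence is studied in \cite{NY,Yam} when $\infty$ is an entrance boundary.

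These convergence results, like the Lyapunov criteria of \cite{CV}, concern situations in which $q_t(x)$ is asymptotic to a multiple of $\e^{-\lambda_0t}$. The classical Yaglom theorem has no such restriction. Neither has Kesten's theorem for Markov chains \cite{Kes}, but it requires bounded jumps. We ask whether the classical theorem survives competition in its full generality. It does under the following two conditions.

\begin{condition}[Grey's condition]\label{grey}
There is $\theta>0$ such that $\Psi>0$ on $[\theta,\infty)$ and $\int_\theta^\infty\d\lambda/\Psi(\lambda)<\infty$.
\end{condition}

\begin{condition}[No Allee effect]\label{star}
The per capita competition rate $\gamma(x):=g(x)/x$ is non-decreasing on $(0,\infty)$.
\end{condition}

Condition \ref{star} holds for every convex $g$. In particular it holds for $g=0$, for the logistic model, and for all the processes covered by the Ray--Knight theorem of \cite{BFF}. Write $\|\cdot\|$ for the total variation distance (the supremum over Borel sets) and $\preceq$ for the stochastic order. Our main result is the following.

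\begin{theorem}\label{main}
Suppose that Conditions \ref{grey} and \ref{star} hold.
\begin{itemize}
\item[\rm(i)] There are $\lambda_0\in[0,\infty)$ and a non-decreasing function $h$, with $0<h(x)\le x$, such that
\[
\lim_{t\to\infty}\frac{q_{t+s}(x)}{q_t(y)}=\e^{-\lambda_0s}\frac{h(x)}{h(y)},\qquad x,y>0,\ s\ge0.
\]
As $t\to\infty$, the law of $(Y_r)_{r\le s}$ under $\P_x(\cdot\,|\,\tau>t)$ converges in total variation to a probability measure (the $Q$-process), with density $\e^{\lambda_0s}\I_{\{s<\tau\}}h(Y_s)/h(x)$ with respect to $\P_x$.

\item[\rm(ii)] The following are equivalent: {\rm(a)} the Yaglom limit exists; {\rm(b)} a QSD exists; {\rm(c)} $\E_x\e^{\varepsilon\tau}<\infty$ for some $x,\varepsilon>0$; {\rm(d)} $\lambda_0>0$. If they fail, then $\pi^\nu_t((0,K])\to0$ for every $\nu$ and every $K<\infty$.

\item[\rm(iii)] Let $\lambda_0>0$. There is exactly one QSD $\pi$ with rate $\lambda_0$, and $\pi\preceq\pi'$ for every QSD $\pi'$. For any initial law $\nu$, we have $\|\pi^\nu_t-\pi\|\to0$ if and only if
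\begin{equation}\label{attr}
\lim_{t\to\infty}\frac{\P_\nu(\tau>t+s)}{\P_\nu(\tau>t)}=\e^{-\lambda_0s}\quad\text{for all }s>0.
\end{equation}
This holds whenever $\nu(h)<\infty$, and so for every $\nu$ with finite mean. Finally, with $1/\infty=0$,
\begin{equation}\label{asym}
\lim_{t\to\infty}\e^{\lambda_0t}q_t(x)=h(x)/\pi(h).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The equivalence of (b) and (d) is of the type already obtained in \cite{NY}; the new content is the convergence. Theorem \ref{main} needs none of the assumptions of \cite{LWZ} on the large jumps or on the growth of $g$. It does not contain the theorem of \cite{LWZ}, which allows non-monotone $\gamma$, covers some mechanisms that violate Grey's condition, and gives an exponential rate. Example \ref{neveu} shows that no such rate holds in our generality.
\end{remark}

When the jumps have finite mean, the criterion is explicit.

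\begin{corollary}\label{finite}
Suppose that Conditions \ref{grey} and \ref{star} hold and $\int_1^\infty z\mu(\d z)<\infty$. Then the Yaglom limit exists if and only if
\[
\Psi'(0+)+\lim_{x\to\infty}g(x)/x>0 .
\]
\end{corollary}

\begin{example}[Neveu jumps and Gompertz-type competition]\label{neveu}
Let $c>0$, $\mu(\d z)=z^{-2}\d z$ and $g(x)=x\log(1+x)$. Put
\[
\chi(s)=\int_0^\infty\big[(1+u)^s-1-su\I_{\{u\le1\}}\big]u^{-2}\d u,\qquad 0\le s<1.
\]
Then $\lambda_0=\max_{0\le s<1}[bs-\chi(s)]$, and the Yaglom limit exists if and only if $b>1$. For every such $b$ we have $\int_0^\infty\e^{\lambda_0t}q_t(x)\d t<\infty$ and $\sum_n\|\pi^x_n-\pi\|=\infty$. Thus the limit exists, but no spectral gap argument can reach it.
\end{example}

It is natural to ask whether monotonicity of $g$ alone would suffice in Theorem \ref{main}(ii). It would not, even for the bounded function $g(x)=x/(1+x)$.

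\begin{theorem}\label{fail}
Suppose that $\gamma$ is non-increasing and not constant, and let $p\ge2$. There is a branching mechanism with $c>0$ and $\int z^p\mu(\d z)<\infty$ for which the CBC-process has a continuum of QSDs, while for every $x>0$ the laws $\pi^x_t$ have no weak limit on $[0,\infty]$.
\end{theorem}

So, among monotone per capita rates, the equivalence of (a) and (b) holds for all admissible branching mechanisms exactly when the rate is non-decreasing.

The proof of Theorem \ref{main} makes little use of homogeneity in time. Consider finitely many pairs $(\Psi_i,g_i)$, $i\in I$, each non-explosive and satisfying Conditions \ref{grey} and \ref{star}. Let $\omega=(\omega_n)_{n\in\mathbb Z}$ be a stationary ergodic sequence in $I$. Under $\P^\omega_{m,x}$ the population starts from $x$ at time $m$, and follows \eqref{sde} with the pair of index $\omega_n$ during $[n,n+1]$. The next result is a counterpart, with competition, of the conditional limit theorem of Athreya and Karlin \cite{AK}.

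\begin{theorem}\label{env}
There is a constant $\Lambda\in[0,\infty)$ such that, almost surely, the following hold for all $x>0$. We have $n^{-1}\log\P^\omega_{0,x}(Y_n>0)\to-\Lambda$. If $\Lambda>0$, the laws $\P^\omega_{-n,x}(Y_0\in\cdot\,|\,Y_0>0)$ converge in total variation to a law on $(0,\infty)$ that depends on $\omega$ but not on $x$. If $\Lambda=0$, they converge weakly on $[0,\infty]$ to $\delta_\infty$.
\end{theorem}

\subsection{Strategy of the approach}

We obtain the Yaglom limit as a monotone limit. This idea is not new. Ferrari and Rolla \cite{FR} used it for Markov chains with a minimal state, under conditions of Holley type on the transition probabilities. The difficulty is to prove the monotonicity. Conditioning on survival does not in general preserve stochastic order when a process can jump over another copy of itself, and our jump measure has no regularity at all.

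Let $\C$ be the class of bounded functions $f:(0,\infty)\to(0,\infty)$ such that $f(x)$ is non-decreasing and $f(x)/x$ is non-increasing. These functions are continuous, and $1\in\C$. For a sub-Markov kernel $K$ on $(0,\infty)$, consider the following property.

\medskip
\noindent{\bf(M) (Conditional monotonicity)} For every $f\in\C$ we have $Kf\in\C$, and $K(f\varphi)/Kf$ is non-decreasing whenever $\varphi$ is bounded and non-decreasing.
\medskip

Let $P_t$ be the transition kernel of $Y$, and let $P^0_t(x,\cdot)=\P_x(Y_t\in\cdot\,,\,t<\tau)$ be the killed kernel, so that $P^0_t(0,\cdot)=0$. The central step is the following.

\begin{proposition}\label{pM}
Under Condition \ref{star}, $P^0_t$ has property {\bf(M)} for every $t>0$. In particular $q_t\in\C$, and $\pi^x_t\preceq\pi^y_t$ for $0<x\le y$.
\end{proposition}

The reason is as follows. Weighting by a space-time harmonic function $H$ turns the jump rate $x\,\mu(\d z)$ into
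\[
\frac{x}{H(s,x)}\cdot H(s,x+z)\,\mu(\d z).
\]
If $H(s,\cdot)\in\C$, both factors increase with $x$, whatever $\mu$ is. Condition \ref{star} ensures that the semigroup preserves $\C$.

In the next two propositions, Conditions \ref{grey} and \ref{star} are assumed.

\begin{proposition}\label{pR}
For $t>0$, the limit $u(t)=\lim_{x\downarrow0}q_t(x)/x$ exists in $(0,\infty)$, and $\pi^x_t$ converges weakly as $x\downarrow0$ to a law $\pi^0_t$ on $(0,\infty)$. For all $s,t>0$ and every initial law $\nu$,
\begin{equation}\label{entr}
u(t)\pi^0_tP^0_s=u(t+s)\pi^0_{t+s},\qquad \pi^0_t\preceq\pi^\nu_t,\qquad \pi^0_t\preceq\pi^0_{t+s}.
\end{equation}
Moreover, there are $\lambda_0\in[0,\infty)$ and a function $h$ such that, as $t\uparrow\infty$,
\begin{equation}\label{ratio}
\frac{u(t+s)}{u(t)}\uparrow\e^{-\lambda_0s},\qquad h_t(x):=\frac{q_t(x)}{u(t)}\uparrow h(x)\le x,
\end{equation}
and $P^0_sh=\e^{-\lambda_0s}h$.
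\end{proposition}

By \eqref{entr}, $\pi^0_t$ increases to a law $\pi$ on $(0,\infty]$.

\begin{proposition}\label{pC}
If $\lambda_0=0$, then $\pi=\delta_\infty$. If $\lambda_0>0$, then $\pi$ is a QSD with rate $\lambda_0$, and $\|\pi^\nu_t-\pi\|\to0$ is equivalent to \eqref{attr}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The ratio limit in (i) follows from \eqref{ratio}. For $t>s$, the conditioned law of $(Y_r)_{r\le s}$ has density $\I_{\{s<\tau\}}q_{t-s}(Y_s)/q_t(x)$. This converges pointwise to the stated density, which has mean one because $P^0_sh=\e^{-\lambda_0s}h$. Scheff\'e's lemma completes the proof of (i).

Let $\lambda_0>0$. By monotone convergence, $\P_\nu(\tau>t)/u(t)=\nu(h_t)\uparrow\nu(h)$. Hence \eqref{attr} holds if $\nu(h)<\infty$. Taking $\nu=\pi$ gives $\e^{\lambda_0t}u(t)\downarrow1/\pi(h)$, which proves \eqref{asym}. If $\pi'$ is a QSD, then $\pi^0_t\preceq\pi^{\pi'}_t=\pi'$, so $\pi\preceq\pi'$. If $\pi'$ also has rate $\lambda_0$, it satisfies \eqref{attr} and hence equals $\pi$. Together with Proposition \ref{pC}, this proves (iii) and shows that (d) implies (a) and (b).

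If $\lambda_0=0$, then $\pi^\nu_t\succeq\pi^0_t\to\delta_\infty$ for every $\nu$, so (a) and (b) fail. Finally, (c) and (d) are equivalent because $q_{t+1}(x)/q_t(x)\to\e^{-\lambda_0}$.
\end{proof}

\section{Proof}

After two preliminary lemmas, we prove Propositions \ref{pM}--\ref{pC} in Subsections \ref{sM}--\ref{sC}. The other results are proved in Subsections \ref{sE}--\ref{sV}.

\subsection{Dependence on the initial state}

Assume Condition \ref{grey}. A CB-process with mechanism $\Psi$ started from $x$ is then extinct at time $t>0$ with probability $\e^{-x\bar v_t}$, where $\bar v_t<\infty$. The difference of two solutions of \eqref{sde} driven by the same noise is dominated by such a process. This gives
\begin{equation}\label{tv}
\|P_t(x,\cdot)-P_t(y,\cdot)\|\le1-\e^{-|x-y|\bar v_t},\qquad x,y\ge0;
\end{equation}
see the proof of the strong Feller property under Grey's condition in \cite[Section 2.2]{LWZ}. In particular $q_t(x)\le1-\e^{-x\bar v_t}<1$. The function $q_t$ is continuous and non-decreasing, and we extend it continuously to $[0,\infty]$.

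\begin{lemma}\label{smooth}
If probability measures $\nu_n$ converge weakly on $[0,\infty)$ to $\nu$, then $\|\nu_nP^0_t-\nu P^0_t\|\to0$ for each $t>0$.
\end{lemma}
\begin{proof}
Take random variables $X_n\to X$ a.s.\ with laws $\nu_n$ and $\nu$. By \eqref{tv}, the distance is at most $\E[1-\e^{-|X_n-X|\bar v_t}]$.
\end{proof}

\begin{lemma}\label{dich}
One of the following holds:
\begin{itemize}
\item[\rm(A)] the family $\{P_1(x,\cdot):x\ge0\}$ is tight on $[0,\infty)$;
\item[\rm(B)] $P_1(x,\cdot)\to\delta_\infty$ weakly on $[0,\infty]$ as $x\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
If $q_2(\infty)=1$, then (B) follows from $1-q_2(x)\ge\P_x(Y_1\le K)(1-q_1(K))$. Otherwise $\sup_x\E_x\tau<\infty$ by the Markov property. There are no negative jumps, so $\E_x\tau_K=\E_x\tau-\E_K\tau$ for $x>K$. Thus $\sup_x\E_x\tau_K\to0$ as $K\to\infty$. Now (A) follows from
\[
\P_x(Y_1>R)\le\E_x\tau_K+\P_K\Big(\sup_{s\le1}Y_s>R\Big)
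\]
and non-explosion.
\end{proof}

\subsection{Conditional monotonicity}\label{sM}

In this subsection only Condition \ref{star} is assumed. We extend $\gamma$ to a continuous non-decreasing function on $\R$ by setting $\gamma(x)=\gamma(0+)$ for $x\le0$.

\begin{lemma}\label{pdmp}
Proposition \ref{pM} holds if $c=0$ and $\mu$ is finite with bounded support.
\end{lemma}
\begin{proof}
Put $\beta=b+\int_{(0,1]}z\mu(\d z)$, and let $|\mu|$ be the mass of $\mu$. Between jumps, $Y$ follows
\begin{equation}\label{ode}
(\log y)'=-\beta-\gamma(y).
\end{equation}
Since $\gamma$ is non-negative and non-decreasing, forward solutions are unique, ordered and positive, and grow at most exponentially. In particular $Y$ does not reach $0$.

Fix $t>0$. Let $r(s,y,z)$ be measurable, with $0\le r(s,y,z)\le y+z$. Denote by $\P^r_x$ the law of the process on $[0,t]$ that follows \eqref{ode} and jumps by $z$ at each atom $(s,z,u)$ of $M$ with $u\le r(s,Y_{s-},z)$. The jumps are bounded and their rate grows at most linearly, so there are finitely many of them. The choice $r(s,y,z)=y$ gives $\P_x$. Using the same $M$ for all initial states, we see that
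\begin{equation}\label{order}
\text{if $r$ is non-decreasing in $y$, the whole path is non-decreasing in $x$.}
\end{equation}
On the event that there are $k$ jumps, their times $s_1<\dots<s_k$ and sizes $z_1,\dots,z_k$ determine the path $y(\cdot)$. With respect to $\prod_i\d s_i\,\mu(\d z_i)$, they have density
\begin{equation}\label{dens}
\prod_{i=1}^kr(s_i,y(s_i-),z_i)\cdot\exp\Big\{-\int_0^t\!\int r(s,y(s),z)\mu(\d z)\d s\Big\}.
\end{equation}

Let $H(s,y)>0$ be such that $H(s,y)/y$ is non-increasing in $y$. Suppose that, along each solution of \eqref{ode}, $\log H(s,y(s))$ is absolutely continuous with derivative $\ell(s,y(s))$. Set
\[
r(s,y,z)=\frac{yH(s,y+z)}{H(s,y)}\le y+z,\qquad w(s,y)=\ell(s,y)+\int[r(s,y,z)-y]\mu(\d z).
\]
Along a path with jumps,
\[
\frac{H(t,y(t))}{H(0,x)}=\prod_{i=1}^k\frac{r(s_i,y(s_i-),z_i)}{y(s_i-)}\cdot\exp\Big\{\int_0^t\ell(s,y(s))\d s\Big\}.
\]
Comparing with \eqref{dens}, we obtain, for measurable $\varphi\ge0$,
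\begin{equation}\label{change}
\frac{\E_x[H(t,Y_t)\varphi(Y_t)]}{H(0,x)}=\E^r_x\Big[\varphi(Y_t)\exp\Big\{\int_0^tw(s,Y_s)\d s\Big\}\Big].
\end{equation}

Let $f\in\C$. We apply \eqref{change} twice. First take $H(s,y)=y$ and $\varphi(y)=f(y)/y$. Then $r=y+z$ is increasing in $y$, while $\varphi$ and
\[
w=\int z\mu(\d z)-\beta-\gamma(y)
\]
are non-increasing. By \eqref{order}, $P^0_tf(x)/x$ is non-increasing. By \eqref{order} with $r=y$, $P^0_tf$ is non-decreasing. Hence $P^0_tf\in\C$, and this holds for every $t$.

Next take $H(s,y)=P^0_{t-s}f(y)$, so that $H(s,\cdot)\in\C$. Conditioning on the first jump gives, along a solution of \eqref{ode},
\[
H(s,y(s))=\e^{-|\mu|\int_s^ty}f(y(t))+\int_s^t\e^{-|\mu|\int_s^vy}\,y(v)\int H(v,y(v)+z)\mu(\d z)\,\d v.
\]
Differentiating in $s$ yields $\ell=\int(y-r)\mu(\d z)$, that is, $w=0$. Thus \eqref{change} reads
\[
P^0_t(f\varphi)(x)/P^0_tf(x)=\E^r_x[\varphi(Y_t)].
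\]
Here $r$ is the product of $y/H(s,y)$ and $H(s,y+z)$, which are positive and non-decreasing in $y$. Property {\bf(M)} follows from \eqref{order}.
\end{proof}

\begin{lemma}\label{approx}
There are branching mechanisms $\Psi_n$ as in Lemma \ref{pdmp} such that the CBC-processes $Y^n$ associated with $(\Psi_n,g)$ satisfy $Y^n_t\to Y_t$ in law, for every $t>0$ and every common initial state $x>0$.
\end{lemma}
\begin{proof}
Let $N$ be the L\'evy process with $\E\e^{-\lambda N_s}=\e^{s\Psi(\lambda)}$. Define $N^n$ by deleting the jumps larger than $n$, deleting the compensated sum of the jumps smaller than $1/n$, and replacing the Brownian part by an independent compensated Poisson process with jumps $1/n$ and rate $2cn^2$. Let $\Psi_n$ be its exponent. Then $\Psi_n(1)\to\Psi(1)$. By Doob's inequality, the invariance principle and Skorokhod's representation, we may assume, along a subsequence, that $N^n\to N$ locally uniformly a.s.

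We use the Lamperti-type representation of \eqref{sde}; compare \cite{Lam05,BFF}. Solve pathwise
\[
Z_s=x+N_s-\int_0^s\gamma(Z_v)\d v.
\]
Let $S=\lim_{\varepsilon\downarrow0}\inf\{s:Z_s\le\varepsilon\}$, and let $\eta(s)=\int_0^s\d v/Z_v$ for $s\le S$. Set $Y_t=Z_{\eta^{-1}(t)}$ for $t<\eta(S)$, and $Y_t=0$ afterwards. By time change \cite[Section 6.1]{EK}, this process solves the martingale problem for $L$ until it leaves any compact subset of $(0,\infty)$. By uniqueness and non-explosion, it has law $\P_x$. Construct $Z^n$, $\eta_n$ and $Y^n$ from $N^n$ in the same way.

Since $\gamma$ is non-decreasing, the drift of $Z^n-Z$ is non-positive while $Z^n-Z>0$, and non-negative while $Z^n-Z<0$. Looking back to the last change of sign, we get
\[
\sup_{s\le T}|Z^n_s-Z_s|\le2\sup_{s\le T}|N^n_s-N_s|\to0.
\]
Hence $\eta_n\to\eta$ locally uniformly on $[0,S)$, and $Y^n_v\to Y_v$ at every continuity point $v<\tau$ of $Y$. A fixed time is a.s.\ a continuity point, so $Y^n_t\to Y_t$ a.s.\ on $\{t<\tau\}$.

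On $\{\tau\le t\}$ we have $Y_{\tau-}=0$. So, for each $\varepsilon>0$ and all large $n$, $Y^n$ enters $[0,\varepsilon]$ before time $t$. Let $F(y)=1-\e^{-y}$ and $C=\sup_n|\Psi_n(1)|$. The generator $L_n$ of $Y^n$ satisfies
\[
L_nF(y)=-[y\Psi_n(1)+g(y)]\e^{-y}\le CF(y).
\]
The strong Markov property at the entrance time gives $\limsup_n\E[F(Y^n_t);\tau\le t]\le\e^{Ct}\varepsilon$. As $\varepsilon$ is arbitrary, $Y^n_t\to0=Y_t$ in probability on $\{\tau\le t\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pM}]
Let $f\in\C$ and $0<x\le y$, and let $\varphi$ be bounded, continuous and non-decreasing. We claim that
\begin{equation}\label{ineq}
\begin{gathered}
P^0_tf(x)\le P^0_tf(y)\le\frac yxP^0_tf(x),\\
P^0_t(f\varphi)(x)\,P^0_tf(y)\le P^0_t(f\varphi)(y)\,P^0_tf(x).
\end{gathered}
\end{equation}
If $f(0+)=0$, then $f$ and $f\varphi$ extend to bounded continuous functions vanishing at $0$, and \eqref{ineq} follows from Lemmas \ref{pdmp} and \ref{approx}. A general $f\in\C$ is the increasing limit of the functions $f(x)\wedge kx$, which belong to $\C$. This proves the claim.

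For small $t$ we have $q_t(1)>0$, and then $q_t>0$ on $(0,\infty)$ by \eqref{ineq}. The Markov property extends this to all $t$. Hence $P^0_tf>0$ and $P^0_tf\in\C$. Continuous test functions determine the stochastic order, so \eqref{ineq} gives {\bf(M)}. The last assertion is the case $f=1$.
\end{proof}

\subsection{Ratio limits}

\begin{proof}[Proof of Proposition \ref{pR}]
The ratio $q_t(x)/x$ is positive, non-increasing and at most $\bar v_t$. So $u(t)$ exists and $q_t(x)\le xu(t)$. By Proposition \ref{pM}, $\pi^x_t$ decreases as $x\downarrow0$ to a law $\pi^0_t$ on $[0,\infty)$. Divide the identity
\[
q_t(x)\pi^x_tP^0_s=q_{t+s}(x)\pi^x_{t+s}
\]
by $x$ and let $x\downarrow0$. Lemma \ref{smooth} gives the first relation in \eqref{entr}. Its left side does not charge $0$, so no $\pi^0_t$ does.

The law $\pi^\nu_t$ is a mixture of the laws $\pi^y_t$, $y>0$, so it dominates $\pi^0_t$. For $\nu=\pi^0_s$ we have $\pi^\nu_t=\pi^0_{t+s}$. This proves \eqref{entr}.

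Since $q_s$ is non-decreasing, $u(t+s)/u(t)=\pi^0_t(q_s)$ is non-decreasing in $t$. Its limit lies in $(0,1]$ and is multiplicative in $s$, so it equals $\e^{-\lambda_0s}$ for some $\lambda_0\in[0,\infty)$. Similarly,
\[
\frac{q_{t+s}(x)}{q_t(x)}=\pi^x_t(q_s)\ge\pi^0_t(q_s)=\frac{u(t+s)}{u(t)},
\]
so $h_t(x)$ increases with $t$. This proves \eqref{ratio}. Finally, apply monotone convergence to $P^0_sh_t=h_{t+s}\,u(t+s)/u(t)$.
\end{proof}

\subsection{Convergence of the conditional laws}\label{sC}

\begin{proof}[Proof of Proposition \ref{pC}]
Letting $t\to\infty$ in $\pi^0_t(q_s)=u(t+s)/u(t)$ gives $\pi(q_s)=\e^{-\lambda_0s}$. If $\lambda_0=0$, then $\pi=\delta_\infty$, because $q_s<1$ on $[0,\infty)$.

Let $\lambda_0>0$. We show that $\pi(\{\infty\})=0$, using Lemma \ref{dich}. In case (A), the laws
\begin{equation}\label{step}
\pi^0_{t+1}=\frac{u(t)}{u(t+1)}\pi^0_tP^0_1,\qquad t\ge1,
\end{equation}
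are tight, since the prefactor is bounded. In case (B), setting $P^0_1(\infty,\cdot)=\delta_\infty$ makes $P^0_1$ a weakly continuous kernel on $[0,\infty]$. Then \eqref{step} gives $\pi=\e^{\lambda_0}\pi P^0_1$. By non-explosion, $\pi(\{\infty\})=\e^{\lambda_0}\pi(\{\infty\})$, so this mass is zero. Lemma \ref{smooth} and \eqref{entr} now give $\pi P^0_s=\e^{-\lambda_0s}\pi$ for all $s>0$. Thus $\pi$ is a QSD with rate $\lambda_0$.

The ratio in \eqref{attr} equals $\pi^\nu_t(q_s)$, so $\pi^\nu_t\to\pi$ implies \eqref{attr}. Conversely, assume \eqref{attr}, and put
\[
F(x)=\int_0^\infty\e^{-s}q_s(x)\d s=1-\E_x\e^{-\tau}.
\]
Then $\pi^\nu_t(F)\to\pi(F)$. The function $F$ extends continuously to $[0,\infty]$. It is strictly increasing, since for $x<y<\infty$ we have
\[
\E_y\e^{-\tau}=\E_y\e^{-\tau_x}\,\E_x\e^{-\tau},\qquad \E_y\e^{-\tau_x}<1,\qquad \E_x\e^{-\tau}>0.
\]
Any weak limit point of $\pi^\nu_t$ on $[0,\infty]$ dominates $\pi$ by \eqref{entr}, and gives $F$ the same integral as $\pi$. It therefore equals $\pi$. So $\pi^\nu_t\to\pi$ weakly. By Lemma \ref{smooth}, $\pi^\nu_{t+1}=\pi^\nu_tP^0_1/\pi^\nu_t(q_1)$ converges to $\pi$ in total variation.
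\end{proof}

\subsection{Explicit criteria}\label{sE}

\begin{proof}[Proof of Corollary \ref{finite}]
Put $\beta=\Psi'(0+)$. If $\beta+\gamma(\infty)\le0$, then $g(x)\le-\beta x$, so $Y$ dominates the critical CB-process with mechanism $\Psi(\lambda)-\beta\lambda$. The survival probability of that process is $1-\e^{-xv_t}$, where $v_t\to0$ and $-v_t'/v_t=\Psi(v_t)/v_t-\beta\to0$. Hence $\lambda_0=0$.

If $\beta+\gamma(\infty)>0$, there are $\delta,C>0$ with $-[\beta+\gamma(x)]x\le-\delta x+\delta C$ for all $x$. By It\^o's formula and Fatou's lemma, $\E_xY_1\le\e^{-\delta}x+C$. For $V(x)=x+A$ we get
\[
P^0_1V(x)-V(x)\le-(1-\e^{-\delta})x+C-A\e^{-x\bar v_1}.
\]
For large $A$ the right side is negative on $[0,\infty)$, and its ratio to $V$ has a negative limit at $\infty$. So $P^0_1V\le\rho V$ for some $\rho<1$, and $\lambda_0>0$.
\end{proof}

\begin{proof}[Proof of the assertions in Example \ref{neveu}]
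For $0<s<1$, the substitution $z=xu$ gives
\begin{equation}\label{power}
\begin{gathered}
L(x^s)=-[bs-\chi(s)]x^s-R_s(x),\\
R_s(x)=x^s\Big[s\log\Big(1+\frac1x\Big)+\frac{cs(1-s)}{x}\Big]>0.
\end{gathered}
\end{equation}
So $Y$ does not explode, and $\E_xY_t^s\le x^s\e^{-[bs-\chi(s)]t}$. Since $q_1(y)\le(\bar v_1y)^s$, it follows that $\lambda_0\ge\lambda_*:=\max_{0\le s<1}[bs-\chi(s)]$.

Before $\tau$, the relative jumps $\Delta Y_t/Y_{t-}$ have compensator $u^{-2}\d u\,\d t$. It\^o's formula therefore gives, for $t<\tau$,
\[
\log\frac{Y_t}{x}=\xi_t-\int_0^t\Big[\log\Big(1+\frac1{Y_v}\Big)+\frac c{Y_v}\Big]\d v+\int_0^t\sqrt{2c/Y_v}\,\d B_v,
\]
where $B$ is a Brownian motion and $\xi$ is a L\'evy process with $\E\e^{s\xi_1}=\e^{\chi(s)-bs}$. As $x\to\infty$, the two integrals stopped at $\tau_{\sqrt x}$ tend to $0$ in probability, uniformly on $[0,T]$. Hence $\P_x(\tau_{\sqrt x}\le T)\to0$ and $\liminf_{x\to\infty}\P_x(Y_T\ge x)\ge\P(\xi_T>0)$. By comparison, $q_{nT}(x)\ge\P_x(Y_T\ge x)^n$. Thus $\lambda_0\le-T^{-1}\log\P(\xi_T>0)$, and by Cram\'er's theorem the right side tends to $\lambda_*$ as $T\to\infty$.

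The function $\chi$ is convex, with $\chi(0)=0$, $\chi'(0)=1$ and $\chi(1-)=\infty$. So $\lambda_0>0$ exactly when $b>1$, and then the maximum is attained at some $s\in(0,1)$. For this $s$, \eqref{power} yields
\[
\int_0^\infty\e^{\lambda_0t}q_t(x)\,\pi^x_t(R_s)\,\d t\le x^s.
\]
By Theorem \ref{main}, $\liminf_t\pi^x_t(R_s)>0$, so $\e^{\lambda_0t}q_t(x)$ is integrable. Finally,
\[
|q_{n+1}(x)/q_n(x)-\e^{-\lambda_0}|\le\|\pi^x_n-\pi\|.
\]
If the right side were summable, $\e^{\lambda_0n}q_n(x)$ would have a positive limit, contradicting integrability.
\end{proof}

\subsection{Failure under an Allee effect}

Let $\gamma$ and $p$ be as in Theorem \ref{fail}, and put $\tilde\gamma=\gamma-\gamma(\infty)\ge0$. Choose $x_0\in(0,1]$ with $\tilde\gamma(x_0)>0$. Multiplying $\Psi$ and $g$ by the same constant only rescales time, so we may assume that $\tilde\gamma(x_0)\ge p+1$. Consider mechanisms
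\[
\Psi(\lambda)=[\beta-\gamma(\infty)]\lambda+\kappa\lambda^2+\int(\e^{-\lambda z}-1+\lambda z)\mu(\d z),
\]
with $\beta\ge1$, $\kappa>0$ and $\mu$ carried by $[1,\infty)$. Then
\[
Lf(x)=-x[\beta+\tilde\gamma(x)]f'(x)+\kappa xf''(x)+x\int[f(x+z)-f(x)-zf'(x)]\mu(\d z).
\]
We shall arrange that, at certain times, the most likely way to survive is one very large jump followed by a descent that has not yet finished.

\begin{lemma}\label{est}
There is $\kappa>0$, depending only on $p$ and $x_0$, with the following properties.
\begin{itemize}
\item[\rm(i)] If $r\in[p,p+1]$ and $\int z^r\mu(\d z)\le\kappa$, then for all $x,t>0$,
\[
q_t(x)\le C_x\e^{-rt},\qquad \P_x(Y_t>x)\le\e^{-rt},
\]
where $C_x$ does not depend on $r$, $\beta$ or $\mu$.
\item[\rm(ii)] Let $\beta=1$, $\theta\in(0,1)$ and $K>0$. Then $\sup_{y\ge z}\P_y(\tau_K\le\theta\log z)\to0$ as $z\to\infty$, uniformly over $\mu$ with $p$-th moment at most $\kappa$.
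\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $a=(x_0/(1+x_0))^{p+1}$, $\eta=a/(2p)$ and
\[
V(x)=\frac{x^{r+1}}{1+x}+\eta x.
\]
This function is increasing, and $|V''(x)|$ is bounded by $(1+x)^{r-2}$ times a constant depending only on $p$. For $z\ge1$ we have $1+x+z\le2z(1+x)$. By Taylor's formula, the diffusion and jump terms of $LV$ are together at most $C_p\kappa x(1+x)^{r-2}$. Therefore
\[
\frac{LV(x)+rV(x)}{x}\le(1+x)^{r-2}\Big[C_p\kappa-\Big(\frac x{1+x}\Big)^r\Big]+\eta[r-1-\tilde\gamma(x)].
\]
Choose $\kappa$ with $2^{p-1}C_p\kappa\le\eta$. For $x\le x_0$, the first term on the right is at most $\eta$ and the second is at most $-\eta$. For $x\ge x_0$, the first is at most $-a/2$ and the second is at most $a/2$. Thus $LV\le-rV$. It follows that $Y$ does not explode and $\E_xV(Y_t)\le\e^{-rt}V(x)$.

This gives the second bound. For the first, note that $q_{t+1}(x)\le\bar v_1\E_xY_t\le\bar v_1\eta^{-1}\e^{-rt}V(x)$. Here $\bar v_1$ is bounded uniformly in $\beta$ and $\mu$, because $\Psi(\lambda)\ge[1-\gamma(\infty)]\lambda+\kappa\lambda^2$.

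(ii) For $F(x)=1/x$ we have $LF\le[1+\tilde\gamma(x)+3\kappa/x]F$. Increasing $K$ if necessary, we may assume that $\rho:=1+\tilde\gamma(K)+3\kappa/K<1/\theta$. The process $\e^{-\rho t}/Y_t$ stopped at $\tau_K$ is a supermartingale. So, for $y\ge z>K$,
\[
\P_y(\tau_K\le\theta\log z)\le Kz^{\rho\theta-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
\textit{Step 1: the mechanism.} Let $r_k=p+2^{-k}$ for $k\ge0$, and fix $\theta_k\in(r_k/r_{k-1},1)$ for $k\ge1$. Take $\beta=1$ and
\[
\mu=\sum_{k\ge1}\varepsilon_k\delta_{z_k},\qquad\varepsilon_k=\kappa2^{-k}z_k^{-r_k},\qquad t_k=\theta_k\log z_k.
\]
For any choice of $1<z_1<z_2<\cdots$ we have $\int z^p\mu(\d z)\le\kappa$. By Lemma \ref{est}(ii) and the inequality $\theta_kr_{k-1}>r_k$, we can take the $z_k$ so large that
\[
t_k\ge k,\qquad \e^{-r_{k-1}t_k}\le\varepsilon_k/k,\qquad\sup_{y\ge z_k}\P_y(\tau_k\le t_k)\le1/k.
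\]

\textit{Step 2: there is no limit.} Fix $x>0$, and let $T_k$ be the time of the first jump of size at least $z_k$. By the compensation formula,
\[
\P_x(T_k\le t_k)\ge\varepsilon_k\,\E_x\int_0^{1\wedge T_1}Y_s\,\d s=:c_x\varepsilon_k,\qquad c_x>0.
\]
Before $T_k$, $Y$ coincides with the solution of \eqref{sde} in which the atoms of $M$ with $z\ge z_k$ are deleted. That solution has a mechanism of the above form, with some $\beta\ge1$ and with jump measure $\sum_{j<k}\varepsilon_j\delta_{z_j}$. The $r_{k-1}$-th moment of this measure is at most $\kappa$. Lemma \ref{est}(i) gives
\[
q_{t_k}(x)\le\P_x(T_k\le t_k)+C_x\varepsilon_k/k=(1+o(1))\,\P_x(T_k\le t_k).
\]
On the other hand, by the strong Markov property at $T_k$,
\[
\P_x(Y_{t_k}>k)\ge(1-1/k)\,\P_x(T_k\le t_k).
\]
Hence $\pi^x_{t_k}\to\delta_\infty$, and $\delta_\infty$ is the only possible limit of $\pi^x_t$. Now $q_1(\infty)=1$ by Lemma \ref{est}(ii). So convergence to $\delta_\infty$ would imply $q_{t+1}(x)/q_t(x)=\pi^x_t(q_1)\to1$. This contradicts $q_t(x)\le C_x\e^{-pt}$.

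\textit{Step 3: there is a QSD of each rate $\lambda\in(0,p)$.} We use the familiar construction by normalized Green measures. By Lemma \ref{est}, $m(y):=\E_y\e^{\lambda\tau}$ is finite and tends to $\infty$ as $y\to\infty$. Define probability measures
\[
\nu_y=\frac{\lambda}{m(y)-1}\int_0^\infty\e^{\lambda t}P^0_t(y,\cdot)\d t.
\]
For each $s>0$,
\begin{equation}\label{almost}
\|\e^{\lambda s}\nu_yP^0_s-\nu_y\|\le\frac{\e^{\lambda s}-1}{m(y)-1}\to0,\qquad y\to\infty.
\end{equation}
For $y>K$ we have $\E_y\e^{\lambda\tau_K}=m(y)/m(K)$. Split the time integral at $\tau_K$ and use $\P_K(Y_t>K)\le\e^{-pt}$. This gives
\[
\limsup_{y\to\infty}\nu_y((K,\infty))\le\frac{\lambda}{m(K)}\Big(\frac1\lambda+\frac1{p-\lambda}\Big).
\]
So $\nu_y$ converges weakly, along some sequence $y\to\infty$, to a law $\nu$ on $[0,\infty)$. Lemma \ref{smooth} and \eqref{almost} give $\nu=\e^{\lambda s}\nu P^0_s$ for all $s>0$. Thus $\nu$ is carried by $(0,\infty)$ and is a QSD with rate $\lambda$.
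\end{proof}

\subsection{Ergodic environments}\label{sV}

\begin{proof}[Proof of Theorem \ref{env}]
Property {\bf(M)} is preserved by composition, since
\[
\frac{KK'(f\varphi)}{KK'f}=\frac{K(\psi K'f)}{K(K'f)},\qquad\psi=\frac{K'(f\varphi)}{K'f}.
\]
It therefore holds for the quenched killed kernel $K_{m,n}$ from time $m$ to time $n>m$. Put $q_{m,n}=K_{m,n}1$ and $\pi^x_{m,n}=K_{m,n}(x,\cdot)/q_{m,n}(x)$. Let $u_{m,n}$ and $\pi^0_{m,n}$ be the limits of $q_{m,n}(x)/x$ and $\pi^x_{m,n}$ as $x\downarrow0$. They exist by Proposition \ref{pR}, applied on $[m,m+1]$, and Lemma \ref{smooth}. By the Markov property,
\begin{equation}\label{mix}
\pi^0_{m-1,n}=\frac{\int\pi^0_{m-1,m}(\d y)\,q_{m,n}(y)\,\pi^y_{m,n}}{\pi^0_{m-1,m}(q_{m,n})}\succeq\pi^0_{m,n}.
\end{equation}
So $\pi^0_{m,n}$ increases as $m\to-\infty$ to a law $\Pi_n$ on $(0,\infty]$, and $(\Pi_n)$ is stationary and ergodic. Also
\[
p_{m,n}:=u_{m,n+1}/u_{m,n}=\pi^0_{m,n}(q_{n,n+1})\uparrow p_n:=\Pi_n(q_{n,n+1}).
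\]
These numbers are bounded below by a positive constant, since $I$ is finite. For $n\ge k\ge1$ we have $p_{n-k,n}\le p_{0,n}\le p_n$. Applying Birkhoff's theorem and then letting $k\to\infty$, we find that a.s.
\[
-n^{-1}\log u_{0,n}\to\Lambda:=-\E\log p_0.
\]
As in Proposition \ref{pR}, $q_{0,n}(x)/u_{0,n}$ is non-decreasing in $n$ and at most $x$. This proves the first assertion. If $\Lambda=0$, then $p_0=1$ a.s., so $\Pi_0=\delta_\infty$ and $\pi^x_{-n,0}\succeq\pi^0_{-n,0}\to\delta_\infty$.

Let $\Lambda>0$, and put $\alpha_n=\Pi_n(\{\infty\})$. The argument following \eqref{step} shows that $\alpha_{n+1}=0$ if the pair of index $\omega_n$ is of type (A), and $\alpha_{n+1}=\alpha_n/p_n$ if it is of type (B). In particular $\alpha_n=0$ implies $\alpha_{n+1}=0$. By ergodicity, either a.s.\ all the $\alpha_n$ vanish, or a.s.\ all are positive. In the second case $\alpha_{n+1}=\alpha_n/p_n\ge\alpha_n$ for all $n$, and stationarity forces $p_n=1$. This contradicts $\Lambda>0$. So $\Pi_n$ is carried by $(0,\infty)$.

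Fix $x>0$. Under Grey's condition, $P^0_t(y,O)>0$ for all $y,t>0$ and all non-empty open $O\subset(0,\infty)$; this is the irreducibility proved in \cite{LWZ}. By \eqref{entr} and the finiteness of $I$, it follows that $\pi^0_{m-1,m}([x,\infty))\ge c_x>0$ for all $m$. Since $q_{m,n}$ is non-decreasing, the mixing law in \eqref{mix} also gives $[x,\infty)$ mass at least $c_x$. Hence, for bounded continuous non-decreasing $\varphi$,
\[
0\le c_x\big[\pi^x_{m,n}(\varphi)-\pi^0_{m,n}(\varphi)\big]\le\pi^0_{m-1,n}(\varphi)-\pi^0_{m,n}(\varphi)\to0,\qquad m\to-\infty.
\]
So $\pi^x_{m,n}\to\Pi_n$ weakly. Using this for $n=-1$ and applying Lemma \ref{smooth} to $K_{-1,0}$, we obtain $\|\pi^x_{m,0}-\Pi_0\|\to0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AK} K.B. Athreya and S. Karlin, Branching processes with random environments II: limit theorems. \textit{Ann. Math. Statist.} \textbf{42} (1971), 1843--1858.

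\bibitem{BFF} J. Berestycki, M.C. Fittipaldi and J. Fontbona, Ray--Knight representation of flows of branching processes with competition by pruning of L\'evy trees. \textit{Probab. Theory Relat. Fields} \textbf{172} (2018), 725--788.

\bibitem{Cat} P. Cattiaux, P. Collet, A. Lambert, S. Mart\'inez, S. M\'el\'eard and J. San Mart\'in, Quasi-stationary distributions and diffusion models in population dynamics. \textit{Ann. Probab.} \textbf{37} (2009), 1926--1969.

\bibitem{CV} N. Champagnat and D. Villemonais, General criteria for the study of quasi-stationarity. \textit{Electron. J. Probab.} \textbf{28} (2023).

\bibitem{DL} D.A. Dawson and Z. Li, Stochastic equations, flows and measure-valued processes. \textit{Ann. Probab.} \textbf{40} (2012), 813--857.

\bibitem{EK} S.N. Ethier and T.G. Kurtz, \textit{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FR} P.A. Ferrari and L.T. Rolla, Yaglom limit via Holley inequality. \textit{Braz. J. Probab. Stat.} \textbf{29} (2015), 413--426.

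\bibitem{GNW} A. Guillin, B. Nectoux and L. Wu, Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems. \textit{J. Eur. Math. Soc.} \textbf{26} (2024).

\bibitem{HSV} C.R. Heathcote, E. Seneta and D. Vere-Jones, A refinement of two theorems in the theory of branching processes. \textit{Theory Probab. Appl.} \textbf{12} (1967), 297--301.

\bibitem{Jof} A. Joffe, On the Galton--Watson branching process with mean less than one. \textit{Ann. Math. Statist.} \textbf{38} (1967), 264--266.

\bibitem{Kes} H. Kesten, A ratio limit theorem for (sub) Markov chains on $\{1,2,\dots\}$ with bounded jumps. \textit{Adv. Appl. Probab.} \textbf{27} (1995), 652--691.

\bibitem{Lam05} A. Lambert, The branching process with logistic growth. \textit{Ann. Appl. Probab.} \textbf{15} (2005), 1506--1535.

\bibitem{Lam07} A. Lambert, Quasi-stationary distributions and the continuous-state branching process conditioned to be never extinct. \textit{Electron. J. Probab.} \textbf{12} (2007), 420--446.

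\bibitem{LWZ} P.-S. Li, J. Wang and X. Zhou, Quasi-stationary distribution for continuous-state branching processes with competition. \textit{Stochastic Process. Appl.} \textbf{177} (2024), 104457. Section numbers refer to arXiv:2308.12493.

\bibitem{LZZ} P.-S. Li, X. Zheng and X. Zhou, A pathwise approach to the strong Feller property and irreducibility of nonlinear branching processes. arXiv:2606.24821.

\bibitem{Li00} Z. Li, Asymptotic behaviour of continuous time and state branching processes. \textit{J. Austral. Math. Soc. Ser. A} \textbf{68} (2000), 68--84.

\bibitem{NY} K. Noba and K. Yamato, Analytic property of generalized scale functions for standard processes with no negative jumps and its application to quasi-stationary distributions. arXiv:2308.09935.

\bibitem{Yag} A.M. Yaglom, Certain limit theorems of the theory of branching random processes. \textit{Dokl. Akad. Nauk SSSR} \textbf{56} (1947), 795--798.

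\bibitem{Yam} K. Yamato, Entrance boundary for standard processes with no negative jumps and its application to exponential convergence to the Yaglom limit. arXiv:2410.15447.

\end{thebibliography}

\end{document}
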